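\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\sll}{\mathfrak{sl}_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\begin{document}
\title[The blocks of centraliser algebras]{On the blocks of centraliser
algebras of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30, 20C20}
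\begin{abstract}
We determine the blocks of the centraliser of $\Sigma_l$ in the group
algebra of $\Sigma_n$ in characteristic $p$, by means of a combinatorial
recursion on skew diagrams. Ellers and Murray conjectured that these
blocks are classified by pairs of $p$-cores. We prove their conjecture
for $p=2$ and $p=3$. We disprove it for every $p\geq5$, where a pair of
cores can carry arbitrarily many blocks.
\end{abstract}
\maketitle

\section{Introduction}

Over $\CC$, restriction from the symmetric group $\Sigma_n$ to its
subgroup $\Sigma_l$ is described by skew Young diagrams. The
multiplicity space of the simple module labelled by $\mu$ in that
labelled by $\lambda$ has a basis of standard tableaux of shape
$\lambda/\mu$. These spaces are the simple modules for the centraliser
of $\Sigma_l$ in $\CC\Sigma_n$, an algebra which underlies the approach
of Okounkov and Vershik \cite{ov} to the symmetric groups.

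Over a field $k$ of characteristic $p$ the centraliser algebra
$(k\Sigma_n)^{\Sigma_l}$ still acts on every restricted module, but it
need not be semisimple. Its block theory was taken up by Ellers and
Murray \cite{em1,em3}. The product of a block idempotent of $k\Sigma_n$
and one of $k\Sigma_l$ is central in this algebra, and they conjectured
that every nonzero such product is a block idempotent. This would extend
Nakayama's rule from partitions to skew partitions.

The conjecture was proved for $n-l\leq3$ in \cite{em3}. More recently
Fayers and Putignano \cite{fp} proved it for skew diagrams in which no
residue is repeated (so that $n-l\leq p$). The analogous statement for
arbitrary finite groups is false, by work of Danz, Ellers and Murray
\cite{dem}. As far as we know, the conjecture itself has not been decided
for any prime. In this paper we determine the blocks for all $n$, $l$ and
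$p$, and show that the conjecture holds precisely when $p\leq3$.

Our strategy comes from the determination of the blocks of the walled
Brauer algebra by Cox, De Visscher, Doty and Martin \cite{cddm}. There
too the labels are pairs of partitions. One begins with a central element
which acts by sums of contents, links those labels which differ by two
boxes of matching content, and spreads these links along a tower of
algebras by induction and restriction. The outcome is organised by
reflections. We will follow the same steps. The new feature is that we
need to know exactly which links survive induction and restriction, and
for this we use the $\sll$-relations of Chuang and Rouquier \cite{cr}.

Section \ref{basics} recasts the problem in terms of lattices. In Section
\ref{link} we use the sum of all transpositions to link pairs which
differ only in boxes of one residue. Section \ref{bimod} compares the
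blocks of different centraliser algebras. We will find that the same set
of triples of integers governs both the combinatorics of skew diagrams
and the structure of the induction bimodules.

In Section \ref{single} we prove the conjecture for $p\leq3$, and in all
characteristics when the two cores differ by at most one bead on the
abacus. The general description of the blocks follows in Theorem
\ref{blocks}. Section \ref{counter} gives the counterexamples, including
one for $\Sigma_9\leq\Sigma_{16}$ in characteristic $5$ which can be
checked independently of Sections \ref{link}--\ref{class}.

Apart from standard facts about symmetric groups and permutation modules,
the only result which we need from the literature is
\cite[Theorem 5.27]{cr}.

\section{The centraliser algebra}\label{basics}

Fix an algebraically closed field $k$ of characteristic $p>0$. Let $\OO$
be its ring of Witt vectors, with field of fractions $K$. A
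\emph{lattice} is a module which is free of finite rank over $\OO$. For a
partition $\lambda$ of $n$ let $S^\lambda$ be the Specht lattice spanned
by the polytabloids, let $V^\lambda=K\otimes S^\lambda$, and let
$e_\lambda\in\QQ\Sigma_n$ be the corresponding central idempotent.
Background on symmetric groups can be found in \cite{jk}.

For $l\leq n$ set $C_{n,l}=(\OO\Sigma_n)^{\Sigma_l}$. This has a basis of
orbit sums, and so reduces modulo $p$ to $(k\Sigma_n)^{\Sigma_l}$. By a
\emph{pair} we will mean $(\lambda,\mu)$ with $\mu\subseteq\lambda$. The
primitive central idempotents of $K\otimes C_{n,l}$ are the
$e_\lambda e_\mu$, for pairs with $\lambda\vdash n$ and $\mu\vdash l$. We
call a set $\Omega$ of such pairs \emph{closed} if
$$e_\Omega=\sum_{(\lambda,\mu)\in\Omega}e_\lambda e_\mu$$
lies in $\OO\Sigma_n$.

Any central idempotent of $(k\Sigma_n)^{\Sigma_l}$ lifts to an idempotent
$e$ of $C_{n,l}$. This is central, as $eC_{n,l}(1-e)$ and $(1-e)C_{n,l}e$
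vanish by Nakayama's lemma. Hence the blocks of the centraliser algebra
correspond to the minimal nonempty closed sets. We will call these sets
\emph{blocks}, and say that two pairs in the same block are
\emph{linked}. Since $e_\Omega$ has rational coefficients, the blocks are
the same over every field of characteristic $p$.

The \emph{content} of the box in row $s$ and column $t$ is $t-s$. We call
it an \emph{$i$-box} if its content has residue $i\in\ZZ/p\ZZ$. The
\emph{residue vector} of a partition is $\gamma=\sum_i\gamma_i\alpha_i$,
where $\gamma_i$ is its number of $i$-boxes and the $\alpha_i$ are formal
symbols. By Nakayama's rule the residue vectors label the blocks of the
symmetric groups, and we write $e_\gamma$ for the block idempotents. The
\emph{family} $\PP(\beta,\gamma)$ is the set of pairs in which $\lambda$
has residue vector $\beta$ and $\mu$ has residue vector $\gamma$. It is
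closed, with idempotent $e_\beta e_\gamma$.

\begin{conj}[Ellers and Murray]\label{emconj}
Every nonempty family is a block.
\end{conj}

Let $M$ be an $(\OO\Sigma_n,\OO\Sigma_l)$-bimodule which is a lattice,
and let $\Omega$ be any set of labels $(\lambda,\mu)$, not necessarily
nested. We say that $M$ is \emph{$\Omega$-stable} if it is preserved by
the projection of $K\otimes M$ onto its isotypic components of type
$V^\lambda\otimes(V^\mu)^*$ with $(\lambda,\mu)\in\Omega$. A direct sum
is stable if and only if each summand is. On $e_\beta\OO\Sigma_ne_\gamma$
the projection is right multiplication by $e_\Omega$, and so for
$\Omega\subseteq\PP(\beta,\gamma)$ we have
\begin{equation}\label{stable}
\Omega\text{ is closed}\iff
e_\beta\OO\Sigma_ne_\gamma\text{ is $\Omega$-stable}.
\end{equation}

We will also need the abacus. A partition $\lambda$ has \emph{beads} at
the positions $\lambda_t-t$ for $t\geq1$, and \emph{gaps} at the other
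integers. The residue classes modulo $p$ are the \emph{runners}. Adding a
box of content $c$ moves a bead from $c-1$ to $c$. Sliding beads back
along their runners as far as possible gives the \emph{core} of
$\lambda$, and the number of steps taken is the \emph{weight}
$\wt\lambda$. Each step removes one box of each residue. The core and
weight determine, and are determined by, the residue vector.

For a partition with residue vector $\gamma$, the number of addable
$i$-boxes minus the number of removable $i$-boxes is
$$h_i(\gamma)=\delta_{i0}-2\gamma_i+\gamma_{i-1}+\gamma_{i+1}.$$
Adding an $i$-box changes the weight by $h_i(\gamma)-1$, and removing one
changes it by $-h_i(\gamma)-1$. To \emph{interchange} runners $i-1$ and
$i$ is to swap positions $c-1$ and $c$ for all $c\equiv i$, as in
\cite{scopes}. This preserves the weight and negates $h_i$.

Finally, given $\PP(\beta,\gamma)$, let $d_j$ be the number of beads by
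which runner $j$ of $\mu$ exceeds runner $j$ of $\lambda$. This depends
only on the family. We have $\sum_jd_j=0$ and
\begin{equation}\label{dd}
h_i(\gamma)-h_i(\beta)=d_{i-1}-d_i,
\end{equation}
and all the $d_j$ vanish if and only if the two cores are equal.

\section{A sufficient condition for linkage}\label{link}

In this section we link pairs which differ only in boxes of one residue.
The main tool is the sum $T_N$ of all transpositions in $\Sigma_N$, which
acts on $V^\nu$ by the sum $c(\nu)$ of the contents of $\nu$. The next
lemma is essentially the minimal polynomial calculation of \cite{em2}. We
include a proof, as we need it for all $p$.

\begin{lem}\label{central}
Let $M$ be $\ind S^\nu$ or $\res S^\nu$, where we induce or restrict by
one step. An idempotent endomorphism of $M$ acts by the same scalar on
any two constituents of $K\otimes M$ which are obtained from $\nu$ using
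boxes of the same residue.
\end{lem}
\begin{proof}
For restriction let $D$ be the diagram of $\nu$. For induction let $D$ be
this diagram with one further box, placed in a new bottom row and in a
column of its own. In each case $M$ is spanned by the polytabloids of
shape $D$. Let $N=|D|$, and let $A_1,\ldots,A_r$ be the boxes of $D$
which end both a row and a column, listed from the bottom up. Then
$K\otimes M$ has $r$ constituents, which are pairwise non-isomorphic.

Choose a tableau $\mathsf t$ with entries $a_1=N,a_2,\ldots,a_r$ in these
boxes, and let $u$ be its polytabloid. Put
$L_N=T_N-T_{N-1}=\sum_{a<N}(a,N)$. Let $\theta$ be $L_N$ for restriction
and $T_N-c(\nu)$ for induction. Then $\theta$ is an endomorphism of $M$,
and it acts on each constituent by the content of the box removed or
added. Also $\theta^ju=L_N^ju$ for all $j$. (For induction this holds
because $T_{N-1}u=c(\nu)u$ and $T_{N-1}$ commutes with $L_N$.)

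Form a tabloid $\tau$ from $\{\mathsf t\}$ by moving $a_s$ to the row of
$A_{s-1}$ for $s\geq2$, and $a_1$ to the row of $A_r$. Let
$\phi:M\to\OO$ take the coefficient of $\tau$. We claim that
\begin{equation}\label{triang}
\phi(\theta^ju)=0\quad\text{for }j<r-1,\qquad \phi(\theta^{r-1}u)=1.
\end{equation}
Each term of $L_N^ju$ is $\pm\pi\{\sigma\mathsf t\}$, where $\sigma$
preserves columns and $\pi$ is a product of $j$ transpositions $(a,N)$.
In $\{\sigma\mathsf t\}$ the entry $a_s$ is no lower than $A_s$. Thus to
obtain $\tau$ the permutation $\pi$ must move each of $a_2,\ldots,a_r$,
which forces $j\geq r-1$. If $j=r-1$ then $\pi$ is the product of the
$(a_s,N)$ in some order, and fixes all other entries. Hence $\sigma$
fixes these entries too, and $\sigma=1$ as the $a_s$ lie in distinct
columns. The different orders give each $r$-cycle on the $a_s$ once, and
exactly one of these produces $\tau$. This proves (\ref{triang}).

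As $\theta$ has $r$ distinct eigenvalues, our idempotent is $g(\theta)$
for a polynomial $g$ over $K$ of degree less than $r$. We have
$\phi(g(\theta)\theta^ju)\in\OO$ for all $j$, and so (\ref{triang}) shows
successively that the coefficients of $g$ lie in $\OO$. Therefore $g$
takes congruent values at congruent contents. Each of these values is $0$
or $1$, and the result follows.
\end{proof}

\begin{prop}\label{twobox}
Let $A$ and $A'$ be boxes of the same residue.\\
(i) If both are addable for $\nu$, and $\mu\subseteq\nu$, then
$(\nu+A,\mu)$ and $(\nu+A',\mu)$ are linked.\\
(ii) If both are removable for $\nu$, and $\nu\subseteq\lambda$, then
$(\lambda,\nu-A)$ and $(\lambda,\nu-A')$ are linked.
\end{prop}
\begin{proof}
Let $\Omega$ be closed. The endomorphism $g\otimes v\mapsto
ge_\Omega\otimes v$ of $\ind_{\Sigma_l}^{\Sigma_n}S^\mu$ is the
projection onto the constituents $V^\lambda$ with
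$(\lambda,\mu)\in\Omega$. Such an isotypic projection preserves every
submodule with torsion-free quotient. By the integral branching theorem
\cite{jp}, $\ind_{\Sigma_l}^{\Sigma_{n-1}}S^\mu$ has a filtration by
Specht lattices in which $S^\nu$ occurs. Hence the projection acts on the
subquotient $\ind S^\nu$, and (i) follows from Lemma \ref{central}.

Similarly $e_\Omega$ acts on $S^\lambda$ as the projection onto the
$\Sigma_l$-constituents $V^\mu$ with $(\lambda,\mu)\in\Omega$. The
restriction of $S^\lambda$ to $\Sigma_{l+1}$ has a Specht filtration in
which $S^\nu$ occurs. Thus the projection acts on $\res S^\nu$, which
gives (ii).
\end{proof}

We will also need the following consequence of a standard generation
property of $C_{n,l}$ (compare \cite[Section 2.1]{klesh} and
\cite{em3,fp}).

\begin{lem}\label{sameshape}
Two pairs in the same family whose skew diagrams consist of the same
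boxes are linked.
\end{lem}
\begin{proof}
Let $H$ be the subalgebra of $C_{n,l}$ generated by $L_{l+1},\ldots,L_n$
and the permutations of the letters greater than $l$. It contains
$x_j=\sum_{a\leq l}(a,j)$ for $j>l$. Call the letters $1,\ldots,l$ small.
A $\Sigma_l$-orbit on $\Sigma_n$ is specified by the type $\rho$ of the
nontrivial cycles of small letters, the permutation $\pi$ left when small
letters are deleted from the cycles, and the number $k_j$ of consecutive
small letters following each $j>l$. If $z_\rho$ is the class sum in
$\OO\Sigma_l$ then $z_\rho\pi\prod_jx_j^{k_j}$ is this orbit sum plus
terms moving fewer small letters. Hence $C_{n,l}=Z(\OO\Sigma_l)H$.

By Young's seminormal form the multiplicity spaces
$\Hom_{\Sigma_l}(V^\mu,V^\lambda)$ for our two pairs are isomorphic as
$H$-modules. Identify them, and choose an $H$-stable lattice. Each
element of $Z(\OO\Sigma_l)$ acts on the two spaces by congruent scalars.
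Thus the two actions of any $e_\Omega\in C_{n,l}$ agree modulo $p$, and
each is $0$ or $1$.
\end{proof}

Now fix a residue $i$. Let $\Phi(\lambda)$ be the set of all addable and
removable $i$-boxes of $\lambda$. These boxes may be added or removed
independently, and doing so does not change $\Phi(\lambda)$. We call the
resulting partitions \emph{$i$-equivalent} to $\lambda$. Applying this to
each entry divides pairs into \emph{$i$-classes}. The \emph{type} of the
class of $(\lambda,\mu)$ is
$$(a,b,f)=\bigl(|\Phi(\lambda)|,\ |\Phi(\mu)|,\
|\Phi(\lambda)\,\triangle\,\Phi(\mu)|\bigr),$$
where $\triangle$ denotes symmetric difference.

Fix also the cosets $\beta+\ZZ\alpha_i$ and $\gamma+\ZZ\alpha_i$. We
write $\PP[x,y]$ for the family $\PP(\beta',\gamma')$ with $\beta'$ and
$\gamma'$ in these cosets and
$$h_i(\gamma')=x,\qquad h_i(\beta')=y.$$
The parities of $x$ and $y$ are fixed, and $n-l$ differs from $(x-y)/2$
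by a constant. Call a triple $(a,b,f)$ of non-negative integers
\emph{admissible} if $|a-b|\leq f\leq a+b$ and $a\equiv y$, $b\equiv x$,
$f\equiv a+b$ modulo $2$. Every type is admissible. Set
$$J(x,y)=\{(a,b,f)\text{ admissible}:\ a\geq|y|,\ b\geq|x|,\
f\geq y-x\}.$$

\begin{prop}\label{classes}
An $i$-class with residue vectors in our cosets meets $\PP[x,y]$ if and
only if its type lies in $J(x,y)$. If $x\geq y$ then all of its members
in $\PP[x,y]$ are linked.
\end{prop}
\begin{proof}
Take $(\lambda,\mu)$ in the class, and put
$\Phi_0=\Phi(\lambda)\cap\Phi(\mu)$ and
$\Phi_1=\Phi(\mu)\setminus\Phi_0$. A box of $\mu$ which is removable for
$\lambda$ is removable for $\mu$. An addable box of $\mu$ which is not in
$\lambda$ is addable for $\lambda$. Hence the pairs in the class
correspond to the choices of occupied boxes $P\subseteq\Phi(\lambda)$ and
$Q\subseteq\Phi(\mu)$ such that $Q\cap\Phi_0\subseteq P$.

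Such a pair lies in $\PP[x,y]$ when $|P|=(a-y)/2$ and $|Q|=(b-x)/2$.
Subsets of these sizes exist when $a\geq|y|$ and $b\geq|x|$. The least
possible value of $|Q\cap\Phi_0|$ is $t=\max(0,|Q|-|\Phi_1|)$, and
\begin{equation}\label{room}
|P|-|Q|+|\Phi_1|=(f+x-y)/2.
\end{equation}
This gives the first assertion.

Suppose that $x\geq y$. By Proposition \ref{twobox} we may change either
one of $P$ and $Q$ to any other allowed subset, one exchange at a time,
without leaving the block. Thus we may assume that $|Q\cap\Phi_0|=t$. If
$t=0$ then every such $Q$ is compatible with every $P$, and we are done.
If $t>0$ and $f+x-y>0$ then $|P|>t$ by (\ref{room}). Two choices of $Q$
which differ by one exchange are then compatible with a common $P$, and
again we are done. There remains the case $f=0$ and $x=y$. Here $P=Q$, so
that the skew diagram does not vary, and Lemma \ref{sameshape} applies.
\end{proof}

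\section{Comparing blocks by induction and restriction}\label{bimod}

In this section we show that the sets $J(x,y)$ also control the bimodules
in (\ref{stable}). We keep $i$ and the two cosets fixed.

Consider the bimodules between blocks of symmetric groups over $\OO$
which are finitely generated and projective on each side. Let $\KK$ be
their split Grothendieck group, tensored with $\QQ$. By the
Krull--Schmidt theorem it has a basis of indecomposables, and it is an
algebra under tensor product. Write $1_\gamma$ for the class of the block
algebra labelled by $\gamma$, or zero if there is no such block. For a
block $\gamma$ of $\Sigma_N$ set
$$F_j1_\gamma=[e_{\gamma+\alpha_j}\OO\Sigma_{N+1}e_\gamma],\qquad
1_\gamma E_j=[e_\gamma\OO\Sigma_{N+1}e_{\gamma+\alpha_j}],$$
and let $F_j$ and $E_j$ be the formal sums over all $\gamma$. Then
\begin{equation}\label{rel}
(E_iF_j-F_jE_i)1_\gamma=\delta_{ij}h_i(\gamma)1_\gamma.
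\end{equation}
For $i\neq j$ this is a block component of the Mackey formula. For $i=j$
the corresponding isomorphism of bimodules over $k$ is \cite[Theorem 5.27
and Section 7.1]{cr}. It lifts to $\OO$, because the bimodules involved
are summands of permutation modules, and such lattices are determined by
their reductions modulo $p$ \cite{broue}.

Let $V$ be the sum of the spaces $1_{\beta'}\KK1_{\gamma'}$ with $\beta'$
and $\gamma'$ in our cosets, and write $1_yV1_x$ for the summand
corresponding to $\PP[x,y]$. By (\ref{rel}), multiplication by $E_i$ and
$F_i$ makes $V$ a $U(\sll)$-bimodule. Only finitely many $x$ and $y$
occur, and hence
\begin{equation}\label{iso}
V=\bigoplus_{a,b}\Hom(L(b),L(a))\otimes M_{a,b}
\end{equation}
for some vector spaces $M_{a,b}$, where $L(a)$ is the simple
$\sll$-module of highest weight $a$. Let $W(x,y)$ be the sub-bimodule
generated by all words $F_{j_1}\cdots F_{j_m}1_x$ which lie in $1_yV1_x$.

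\begin{prop}\label{key}
There are subspaces $W_{a,b,f}$ of $V$, independent of $x$ and $y$, such
that
$$W(x,y)=\sum_{(a,b,f)\in J(x,y)}W_{a,b,f}.$$
\end{prop}
\begin{proof}
We first move the factors $F_i$ to the left, as in
\cite[Chapter 38]{lus}. Let $N\subseteq V$ be the span of the elements
$$\sum_x(\ad F_i)^{t_1}(F_{j_1})\cdots(\ad F_i)^{t_r}(F_{j_r})1_x,$$
where all $j_s\neq i$ and
$\sum_s\alpha_{j_s}\in\beta-\gamma+\ZZ\alpha_i$. By (\ref{rel}), $N$ is a
submodule of $V$ for the adjoint action of $\sll$. Since
$GF_i=F_iG-(\ad F_i)(G)$, the words in $1_yV1_x$ span the same space as
the elements $F_i^su1_x$, where $s\geq0$ and $u\in N$ has weight
$y+2s-x$.

Write $N$ as a direct sum of simple modules $N_\xi$, and suppose that
$N_\xi\cong L(f)$. There is a nonzero homomorphism
$\varphi:L(f)\to\Hom(L(b),L(a))$ only if $(a,b,f)$ is admissible, and
then it is unique up to a scalar. Hence the $(a,b)$-component of the
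inclusion of $N_\xi$ in (\ref{iso}) is $u\mapsto\varphi(u)\otimes
m_{\xi,a,b}$ for some $m_{\xi,a,b}\in M_{a,b}$. Set
$$W_{a,b,f}=\Hom(L(b),L(a))\otimes
\langle m_{\xi,a,b}:N_\xi\cong L(f)\rangle.$$
The bimodules $\Hom(L(b),L(a))$ are absolutely simple and pairwise
non-isomorphic. It is therefore enough to show that
$F_i^s\varphi(u)1_x\neq0$ for some $s\geq0$ and some $u\in L(f)$ of
weight $y+2s-x$ precisely when $(a,b,f)\in J(x,y)$.

The three inequalities defining $J(x,y)$ are necessary, by consideration
of weights. Suppose that they hold, and choose $s\geq0$ with
$y+2s=\min(a,x+f)$. The required weight of $u$ is $\min(a-x,f)$, which
occurs in $L(f)$ as $a-x\geq a-b\geq-f$. Now $\varphi(u)1_x$ is given by
a Clebsch--Gordan coefficient in which one of the three weight vectors is
extremal. Such a coefficient is nonzero. Indeed, it is a coefficient of a
highest or lowest weight vector in a tensor product of two simple
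modules, and consecutive coefficients of such a vector are nonzero
multiples of each other. Finally, $F_i^s$ is injective on the weight
space $y+2s$ of $L(a)$, because $y\geq-a$.
\end{proof}

For a set of pairs $\Omega$, let $\Omega^*$ be the set of all labels
$(\lambda,\mu)$ which are entrywise $i$-equivalent to a member of
$\Omega$.

\begin{thm}\label{transfer}
Suppose that $x\geq y$ and $\Omega\subseteq\PP[x,y]$.\\
(i) If $\Omega$ is closed then $\Omega=\Omega^*\cap\PP[x,y]$, and
$\Omega^*\cap\PP[x',y']$ is closed whenever
$J(x',y')\subseteq J(x,y)$.\\
(ii) Suppose that $J(x,y)=J(x_1,y_1)\cup J(x_2,y_2)$. If
$\Omega=\Omega^*\cap\PP[x,y]$ and both sets $\Omega^*\cap\PP[x_t,y_t]$
are closed, then $\Omega$ is closed.
\end{thm}
\begin{proof}
Let $I\subseteq V$ be the span of the $\Omega^*$-stable indecomposables,
so that a bimodule is $\Omega^*$-stable if and only if its class lies in
$I$. Tensoring with $E_i$ or $F_i$ on either side replaces each
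constituent by a sum of $i$-equivalent ones. It therefore carries the
projection defined by $\Omega^*$ to the corresponding projection, and so
$I$ is a sub-bimodule.

The bimodule in (\ref{stable}) is the direct sum of all words in the
$F_j$ between the two blocks. Hence $\Omega^*\cap\PP[x',y']$ is closed if
and only if $W(x',y')\subseteq I$. Both parts now follow from
Propositions \ref{classes} and \ref{key}.
\end{proof}

For $x>y$ we define the two \emph{reductions} of $\PP[x,y]$ to be
\begin{equation}\label{red}
\begin{array}{llll}
\PP[x,y+2]&\text{and}&\PP[-x,-y]&\text{if }y\geq0,\\
\PP[x-2,y]&\text{and}&\PP[-x,-y]&\text{if }x\leq0,\\
\PP[x,-y]&\text{and}&\PP[-x,y]&\text{if }x>0>y.
\end{array}
\end{equation}
Each has a smaller value of $n-l$, and either may be empty.

\begin{lem}\label{cover}
If $x>y$ then $J(x,y)$ is the union of the sets $J$ attached to the two
reductions. It is equal to one of them if $x>0>y$, and is equal to
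$J(-x,-y)$ if $x-y=1$.
\end{lem}
\begin{proof}
Every admissible triple has $f\geq y-x+2$ (by parity when $x-y=1$). Thus
for $y\geq0$ the set $J(x,y+2)$ consists of the triples in $J(x,y)$ with
$a>y$. The set $J(-x,-y)$ consists of those with $f\geq x-y$. If $a=y$
then $f\geq b-a\geq x-y$, and so the two sets cover $J(x,y)$. For
$x\leq0$ the set $J(x-2,y)$ consists of the triples in $J(x,y)$ with
$b>-x$, and we argue in the same way. For $x>0>y$ the extra conditions
are $f\geq-x-y$ and $f\geq x+y$, one of which always holds. Lastly, if
$x-y=1$ then $f\geq x-y$ by parity.
\end{proof}

\section{A sufficient condition for a single block}\label{single}

In this section we prove Conjecture \ref{emconj} for $p\leq3$. The main
step is to find an $i$-class which meets both reductions. We begin with a
lower bound for weights. For an integer $j$, the \emph{$j$-level} of
position $c$ is $\lfloor(c-j)/p\rfloor$. We write $t_+$ for $\max(t,0)$.

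\begin{lem}\label{bound}
Let $(\lambda,\mu)$ be a pair, and let $\kappa$ and $\kappa'$ be the
cores of $\mu$ and $\lambda$. Let $s_1\leq\cdots\leq s_r$ be the
$j$-levels of the beads of $\kappa$ which are not in $\kappa'$, and
$u_1\leq\cdots\leq u_r$ those of the beads of $\kappa'$ which are not in
$\kappa$. Then $\wt\lambda\geq\sum_t(s_t-u_t)_+$.
\end{lem}
\begin{proof}
The number of boxes of content $j+pv$ in $\kappa$ minus the number in
$\kappa'$ is $|\{t:s_t\geq v\}|-|\{t:u_t\geq v\}|$. Hence
$\kappa\setminus\kappa'$ has $|\{t:u_t<v\leq s_t\}|$ boxes of this
content, and $\sum_t(s_t-u_t)_+$ boxes of residue $j$ in all. These lie
in $\lambda\setminus\kappa'$, which has $\wt\lambda$ boxes of each
residue.
\end{proof}

\begin{prop}\label{meet}
Suppose that $d_{i-1}=r$ is the only positive $d_j$ for $\PP[x,y]$, and
put $z=-d_i$. Assume that $p\leq3$ or $r=z=1$. If $y\geq0$ or $x\leq0$,
and both reductions are nonempty, then some $i$-class meets both.
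\end{prop}
\begin{proof}
By Proposition \ref{classes} and the proof of Lemma \ref{cover}, it is
enough to find $(\lambda,\mu)\in\PP[-x,-y]$ such that $\lambda$ has an
addable $i$-box (if $y\geq0$) or $\mu$ has a removable $i$-box (if
$x\leq0$). Let $w'$ and $w$ be the weights of $\lambda$ and $\mu$ in this
family. If $x\leq0$ then the smaller partitions in the nonempty family
$\PP[x-2,y]$ have weight $w+x-1$, and so
\begin{equation}\label{wbig}
w\geq1-x.
\end{equation}

Levels will be $i$-levels unless we say otherwise. Let $X_v$ and $Z_v$ be
the first and last positions of level $v$, which lie on runners $i$ and
$i-1$. Adding an $i$-box moves a bead from some $Z_{v-1}$ to $X_v$. Write
$[A,B]$ for a core in which $Z_{v-1}$ is a bead exactly when $v\leq A$,
and $X_v$ is a bead exactly when $v\leq B$. After shifting all levels by
a constant, the cores of $\mu$ and $\lambda$ are
$$[r,\zeta]\text{ and }[0,\zeta+z]\text{ in }\PP[x,y],\qquad
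\kappa=[\zeta,r]\text{ and }\kappa'=[\zeta+z,0]\text{ in }\PP[-x,-y],$$
where $x=r-\zeta$ and $y=-\zeta-z$. Call the beads of $\kappa'$ which are
not in $\kappa$ the \emph{targets}. They are
$Z_\zeta,\ldots,Z_{\zeta+z-1}$ together with, when $p=3$, a run of $r-z$
consecutive positions on the third runner.

We first give a general construction. List the targets as
$U_1,\ldots,U_r$, with levels $u_1,\ldots,u_r$, so that those on each
runner occur in increasing order. Choose $q,q'\geq0$, not both positive.
Form $s_1<\cdots<s_r$ from $1,\ldots,r$ by subtracting $q'$ from the
first term and adding $q$ to the last, and set
$$D=\sum_t(s_t-u_t)_+,\qquad R=\sum_t(u_t-s_t)_+.$$
Let $\mu^0$ be obtained from $\kappa$ by moving the bead $X_r$ to
$X_{r+q}$. Let $\lambda^0$ be obtained from $\mu^0$ by moving each bead
$X_{s_t}$ to level $\max(s_t,u_t)$ on the runner of $U_t$. These
destinations are distinct gaps of $\mu^0$, and every bead moves forward.
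Thus $\mu^0\subseteq\lambda^0$, with cores $\kappa$ and $\kappa'$ and
weights $q$ and $q'+D$.

Along each runner $u_t-s_t$ is weakly decreasing, so the targets with
$u_t>s_t$ come first. Take these in turn, beginning with runner $i-1$,
and slide the gap of $\mu^0$ at $U_t$ back to level $s_t$, one level at a
time. This gives partitions $\mu^0,\ldots,\mu^R$ with core $\kappa$ and
$\wt\mu^g=q+g$. Each is contained in $\lambda^0$, since $\lambda^0$ is
still obtained from it by moving the beads $X_{s_t}$ forward.

For $\mu^R$ each of these beads stays within its level, so that
$\lambda^0/\mu^R$ has no $i$-boxes. A skew diagram in $\PP[-x,-y]$
therefore has $(w'-q'-D)-(w-q-R)$ boxes of residue $i$. As this family is
nonempty,
\begin{equation}\label{auto}
w'-q'-D\geq w-q-R.
\end{equation}
Now suppose that
\begin{equation}\label{need}
w\geq q\qquad\text{and}\qquad w'\geq q'+D,
\end{equation}
and put $g=\min(R,w-q)$. Lengthen the first rows of $\lambda^0$ and
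$\mu^g$ by $p(w'-q'-D)$ and $p(w-q-g)$ boxes respectively. By
(\ref{auto}) and (\ref{need}) the result is a pair in $\PP[-x,-y]$. This
lengthening preserves the existence of an addable or removable $i$-box.

It remains to make choices satisfying (\ref{need}) for which $\lambda^0$
or $\mu^g$ has the required box. We list the targets in increasing order,
except where stated.

\noindent{\bf Case 1:} $z=0$ and $x\leq0$. Here $p=3$. Take $q=1-x$ and
$q'=0$, so that $s_r=\zeta+1$. The cores in $\PP[x-2,y]$ are
$[r-1,\zeta+1]$ and $[0,\zeta]$. The positions $Z_{v-1}$, $X_v$ and
$X_v+1$ all have $(i-1)$-level $v$. Thus Lemma \ref{bound}, applied to
this family with $j=i-1$, gives $w'\geq D$. With (\ref{wbig}) this is
(\ref{need}). The partition $\mu^g$ has a gap at $Z_\zeta$ and a bead at
$X_{\zeta+1}$.

\noindent{\bf Case 2:} $z=0$ and $y\geq0$. Again $p=3$. Take $q=0$ and
$q'=1+y$, so that $s_1=\zeta$. The cores in $\PP[x,y+2]$ are $[r,\zeta]$
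and $[1,\zeta-1]$, and the larger partitions there have weight $w'-y-1$.
Lemma \ref{bound} with $j=i-1$ gives $w'-q'\geq D$. The partition
$\lambda^0$ has a bead at $Z_{\zeta-1}$ and a gap at $X_\zeta$.

\noindent{\bf Case 3:} $z>0$ and $y\geq0$. Take $q=q'=0$. Lemma
\ref{bound}, applied to $\PP[-x,-y]$ with $j=i$, gives $w'\geq D$. The
partition $\lambda^0$ has a bead at some $Z_v$ with $v\geq1$, and a gap
at $X_{v+1}$.

\noindent{\bf Case 4:} $z>0$ and $x\leq0$, so that $\zeta\geq r$. Start
with $q=q'=0$, for which $w'\geq D$ as in Case 3. Suppose that
$Z_\zeta=U_t$ with $t<r$. Then $R\geq\zeta-t\geq1-x$, and so $g\geq1-x$
by (\ref{wbig}). The gap at $Z_\zeta$ is the first to be moved, and in
$\mu^g$ it has reached some level $v\leq r-1$. Since $X_{v+1}$ is a bead,
we are done.

Otherwise $Z_\zeta=U_r$, and $u_1,\ldots,u_{r-1}$ are consecutive
integers. If $r\geq2$ and $u_{r-1}\geq r$ then swapping $U_{r-1}$ and
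$U_r$ in the list does not change $D$, and the previous argument applies.
If not, then $u_t\leq t$ for all $t<r$, so that $R=-x$. Now (\ref{wbig})
and (\ref{auto}) give $w'\geq D+1$. Taking $q=1-x$ instead increases $D$
by one, and so (\ref{need}) holds for this new choice. The resulting
$\mu^g$ has a gap at $Z_\zeta$ and a bead at $X_{\zeta+1}$.
\end{proof}

\begin{thm}\label{oneblock}
A nonempty family is a block if $p\leq3$, or if $\sum_j|d_j|\leq2$.
\end{thm}
\begin{proof}
We use induction on $n-l$, and then on $l$. The case $n=l$ follows from
Lemma \ref{sameshape}.

First suppose that the cores differ. Then exactly one $d_j$ is positive
or exactly one is negative. The sign automorphism of $\OO\Sigma_n$
preserves closed sets and conjugates partitions, which exchanges these
two possibilities. So we may assume that $d_{i-1}=r$ is the only positive
entry. With $z=-d_i$, our family is $\PP[x,y]$ with $x-y=r+z>0$, by
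(\ref{dd}).

If $x-y=1$ then $J(x,y)=J(-x,-y)$. The family $\PP[-x,-y]$ has the same
$d_j$ in another order, and so is a block by induction. Hence so is
$\PP[x,y]$, by Theorem \ref{transfer}(i). If $x-y>1$ then $p\leq3$ or
$r=z=1$, and both reductions satisfy our hypothesis. Each is therefore
empty or a block. By Theorem \ref{transfer}(i), all pairs of $\PP[x,y]$
whose classes meet a given reduction are linked. By Lemma \ref{cover} and
Proposition \ref{meet}, either one reduction accounts for every pair, or
the two resulting sets cover $\PP[x,y]$ and intersect. Thus $\PP[x,y]$ is
a block.

Now suppose that the cores are equal, so that $x=y$ for every $i$. If
$x<0$ for some $i$, then $J(x,x)=J(-x,-x)$. The family $\PP[-x,-x]$ has
equal cores, the same $n-l$ and smaller $l$, and we conclude as before.

Otherwise the common core has no removable box, and so is empty. For each
$i$ we have $J(x,x+2)\subseteq J(x,x)$, and $\PP[x,x+2]$ is empty or a
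block by induction. Hence the set $\Omega_i$ of pairs in which $\lambda$
has a removable $i$-box outside $\mu$ lies in a single block. These sets
cover the family. Let $w'>w$ be the weights of $\lambda$ and $\mu$. For
$1\leq t\leq p-1$ the pair
$$\lambda=(t+(w'-1)p,\,1^{p-t}),\qquad\mu=(wp)$$
lies in $\Omega_{t-1}\cap\Omega_t$, unless $t=w'=1$. But if $w'=1$ then
$\Omega_0$ is empty, since a hook of size $p$ has no removable $0$-box.
In either case all pairs are linked.
\end{proof}

\section{The blocks of the centraliser algebra}\label{class}

We can now describe the blocks in every characteristic.

\begin{thm}\label{blocks}
Let $\PP(\beta,\gamma)$ be a nonempty family.\\
(i) If its two cores are equal then it is a block.\\
(ii) Otherwise there is a residue $i$ such that $x=h_i(\gamma)$ is
greater than $y=h_i(\beta)$. For any such $i$, join two pairs in
$\PP(\beta,\gamma)$ if their $i$-classes meet a common block of one of
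the two reductions (\ref{red}). The blocks in $\PP(\beta,\gamma)$ are the
connected components of the resulting graph.
\end{thm}
\begin{proof}
Part (i) is contained in Theorem \ref{oneblock}. In (ii) the $d_j$ are
not all equal, so $i$ exists by (\ref{dd}). By Proposition \ref{classes}
and Lemma \ref{cover}, the classes which meet $\PP[x,y]$ are exactly
those which meet one of the reductions. Hence $\Omega$ is a union of
components if and only if $\Omega=\Omega^*\cap\PP[x,y]$ and $\Omega^*$
meets each reduction in a closed set. By Theorem \ref{transfer} this
holds if and only if $\Omega$ is closed.
\end{proof}

Each use of (ii) decreases $n-l$, and so the theorem determines all
blocks. The recursion involves only the addition and removal of boxes,
and needs no knowledge of decomposition numbers.

\section{Families with more than one block}\label{counter}

In this section we show that Conjecture \ref{emconj} fails for each
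$p\geq5$. We begin with a small example.

\begin{example}\label{small}
Let $p\geq5$, $n=2p+6$ and $l=p+4$. The partition
$$\kappa=(p+2,3,2,1^{p-1})$$
of $n$ has first column hook lengths $1,\ldots,p-1,p+1,p+3,2p+3$, and so
is a core. The partitions of $l$ with core $(2,2)$ have weight one. In
order of the leg length of the added rim hook, they are
\begin{gather*}
\mu_0=(p+2,2),\qquad\mu_1=(p+1,3),\\
\mu_j=(p-j,3,3,1^{j-2})\quad\text{for }2\leq j\leq p-3,\\
\mu_{p-2}=(2^3,1^{p-2}),\qquad\mu_{p-1}=(2^2,1^p).
\end{gather*}
Those contained in $\kappa$ are the first two and the last two, and so we
have a family of four pairs.

Take $i=1$, for which $(x,y)=(0,-2)$. The first two pairs have type
$(2,2,0)$, so their classes meet $\PP[-2,-2]$ but not $\PP[0,2]$. The
last two have type $(2,0,2)$, and for them the reverse holds. The first
two are linked by Proposition \ref{twobox}(ii), as are the last two. By
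Theorem \ref{blocks} the family consists of exactly two blocks.

The splitting can also be seen directly. The bimodule
$e_\beta\OO\Sigma_ne_\gamma$ is projective as a right
$\OO\Sigma_l$-module, and its constituents are labelled by partitions
contained in $\kappa$. In a block of weight one, each indecomposable
projective has constituents $\mu_j$ and $\mu_{j+1}$ for some $j$
\cite[Section 6.3]{jk}. Only $j=0$ and $j=p-2$ can occur here. Hence
$e_{\mu_0}+e_{\mu_1}$ acts as $0$ or $1$ on each indecomposable summand,
and $\{(\kappa,\mu_0),(\kappa,\mu_1)\}$ is closed by (\ref{stable}).
\end{example}

In this example the weight of $\mu$ cannot pass from one end of the
diagram to the other. The next result makes this precise for larger
weights.

\begin{prop}\label{separate}
Consider a family in which $\lambda$ is a core $\kappa$ and $\mu$ has
weight $w$, and put $m=n-l$. Suppose that each runner is labelled low or
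high, and that the last bead of $\kappa$ on any high runner lies at least
$p(w+3m+1)$ positions beyond the last bead on any low runner. Then the
part of the weight of $\mu$ carried by the low runners is constant on
each block.
\end{prop}
\begin{proof}
We use induction on $m$. If the cores are equal then $\mu=\kappa$, and
there is nothing to prove. Otherwise choose $i$ as in Theorem
\ref{blocks}(ii). As $\kappa$ is a core, every class has $a=|y|$, so a
reduction of the form $\PP[x,y+2]$ with $y\geq0$ is empty. In any other
nonempty reduction the larger partition is $\kappa$, possibly with
runners $i-1$ and $i$ interchanged; in that case we interchange their
labels too. The last beads move by at most one position, $m$ decreases,
and $w$ does not increase. Thus the inductive hypothesis applies to each
nonempty reduction.

If runners $i-1$ and $i$ have the same label, then the weight carried by
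the runners with the other label is constant on $i$-classes. It is also
constant on the blocks of each reduction, since the total weight is fixed
within a family. The result follows from Theorem \ref{blocks}.

If their labels differ then $|y|>w+3m$. Since $x-y\leq2m$, we see that
$x$ has the same sign as $y$, and $|x|>w$. A class with $b>|x|$ would
yield a partition of weight $w-|x|-1<0$, so every class has $b=|x|$. Thus
$\PP[-x,-y]$ is the only nonempty reduction, and each class has a single
member in it and a single member in $\PP[x,y]$. These differ by
interchanging the two runners, which preserves the weight carried by the
low runners. We conclude again by Theorem \ref{blocks}.
\end{proof}

Together with Theorem \ref{oneblock}, this settles the conjecture for
every prime.

\begin{thm}\label{main}
Conjecture \ref{emconj} holds in characteristic $p$ if and only if $p=2$
or $p=3$. For each $p\geq5$ the number of blocks in a family is
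unbounded.
\end{thm}
\begin{proof}
The first statement follows from Theorem \ref{oneblock} and Example
\ref{small}. For the second, fix $w$ and use $0$-levels. Choose a core
$\kappa$ whose first gaps on the runners have levels $t_j$ with
$$t_1-t_0=t_3-t_2=w+1.$$
For $0\leq j\leq w$ form a partition by moving the last bead on runner
$1$ to level $t_0+j$ of runner $0$, and the last bead on runner $3$ to
level $t_2+w-j$ of runner $2$. Both beads move backwards, so this
partition is contained in $\kappa$. These $w+1$ partitions have the same
core and have weight $w$, of which $j$ is carried by runners $0$ and $1$.

Here $m=wp+2$, however far apart $t_0$ and $t_2$ are. Label runners $0$
and $1$ low and all others high, and choose $\kappa$ so that the two sets
are separated as in Proposition \ref{separate}. Our $w+1$ pairs then lie
in distinct blocks of one family.
\end{proof}

\section{Concluding remarks}

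In the algebra generated by $Z(k\Sigma_n)$ and $Z(k\Sigma_l)$, every
nonzero product $e_\beta e_\gamma$ is a primitive idempotent. Example
\ref{small} therefore also shows that for $p\geq5$ these two centres need
not generate the centre of $(k\Sigma_n)^{\Sigma_l}$. Our methods do not
decide whether they do so for $p\leq3$.

The description in Theorem \ref{blocks} is recursive, and for $p\geq5$ we
do not have a closed formula for the number of blocks in a family.
Proposition \ref{separate} suggests that such a formula should involve
the $p$-quotients of the two partitions as well as their cores.

\begin{thebibliography}{CDDM08}

\bibitem[Bro85]{broue}
M.~Brou\'e, \emph{On Scott modules and $p$-permutation modules: an
approach through the Brauer morphism}, Proc. Amer. Math. Soc.
\textbf{93} (1985), 401--408.

\bibitem[CDDM08]{cddm}
A.~Cox, M.~De Visscher, S.~Doty, and P.~Martin, \emph{On the blocks of
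the walled Brauer algebra}, J. Algebra \textbf{320} (2008), 169--212.

\bibitem[CR08]{cr}
J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric
groups and $\sll$-categorification}, Ann. of Math. \textbf{167} (2008),
245--298.

\bibitem[DEM13]{dem}
S.~Danz, H.~Ellers, and J.~Murray, \emph{The centralizer of a subgroup in
a group algebra}, Proc. Edinb. Math. Soc. \textbf{56} (2013), 49--56.

\bibitem[EM04]{em1}
H.~Ellers and J.~Murray, \emph{Block theory, branching rules, and
centralizer algebras}, J. Algebra \textbf{276} (2004), 236--258.

\bibitem[EM07]{em2}
H.~Ellers and J.~Murray, \emph{Branching rules for Specht modules},
J. Algebra \textbf{307} (2007), 278--286.

\bibitem[EM13]{em3}
H.~Ellers and J.~Murray, \emph{Blocks of centralizer algebras and affine
Hecke algebras}, Q. J. Math. \textbf{64} (2013), 85--106.

\bibitem[FP25]{fp}
M.~Fayers and L.~Putignano, \emph{Ribbon blocks for centraliser algebras
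of symmetric groups}, preprint, 2025.

\bibitem[JK81]{jk}
G.~D. James and A.~Kerber, \emph{The representation theory of the
symmetric group}, Addison-Wesley, 1981.

\bibitem[JP79]{jp}
G.~D. James and M.~H. Peel, \emph{Specht series for skew representations
of symmetric groups}, J. Algebra \textbf{56} (1979), 343--364.

\bibitem[Kle05]{klesh}
A.~Kleshchev, \emph{Linear and projective representations of symmetric
groups}, Cambridge University Press, 2005.

\bibitem[Lus93]{lus}
G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[OV96]{ov}
A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory
of symmetric groups}, Selecta Math. \textbf{2} (1996), 581--605.

\bibitem[Sco91]{scopes}
J.~Scopes, \emph{Cartan matrices and Morita equivalence for blocks of the
symmetric groups}, J. Algebra \textbf{142} (1991), 441--455.

\end{thebibliography}
\end{document}
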